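\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vhat}{\hat v}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ch}{ch}

\title{Linear Subsidy Bounds for Envy-Free Allocation\\ under Monotone Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free allocation of $m$ indivisible items among $n$ agents with arbitrary monotone valuations, where every marginal value is at most $1$ in absolute value. A total subsidy of $n-1$ can be necessary, and whether $O(n)$ suffices is an open question. The best published upper bound is $O(n^{3/2}\sqrt{\log n})$, due to Dupr\'e la Tour and Suzuki (2026). For monotone chores we prove that a total subsidy of $O(n+m/n^{0.475})$ suffices for every $n$, which is optimal up to a constant factor whenever $m\le n^{1.475}$. For arbitrary $m$ we prove the bound $O(n\log(2+r))$, where $r$ is the distance from $n$ to the largest prime not exceeding $n$. For monotone goods the same bounds hold for the total transfer, when agents may also be charged. The proof combines a KKM-type boundary condition with a Borsuk--Ulam argument. Finally, for three agents with monotone goods we show that one dollar each suffices, which gives the tight total subsidy of $2$.
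\end{abstract}

\section{Introduction}

When indivisible items are divided among agents, exact fairness may be impossible, and a standard remedy is to add money from an outside source. Suppose that adding one item to a bundle changes its value by at most $1$. The basic question is how large the total \emph{subsidy} must be in the worst case.

For additive valuations the two classical fairness notions are now well understood. Halpern and Shah~\cite{HS19} observed that envy-freeness can require a total subsidy of $n-1$. This amount suffices for goods~\cite{BDN20}, for chores~\cite{WZZ23} and for mixed manna~\cite{LMS26}. For weighted proportionality, Garg, Sharma and Wu~\cite{GSW26} recently used the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem to prove the tight bound of about $n/4$. Their proof applies KKM to the coefficients of a welfare-maximizing linear program, and so it depends on additivity.

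Much less is known for general monotone valuations. Brustle et al.~\cite{BDN20} proved that a total subsidy of $2(n-1)^2$ eliminates envy for monotone goods. Kawase et al.~\cite{KMS25} improved this to $(n^2-n-1)/2$ for $n\ge3$, and gave the bound $n(n-1)/2$ for a class that includes monotone chores. Dupr\'e la Tour and Fujii~\cite{DF25} obtained $O(n^{3/2}\sqrt{\log n})$ when $n$ is a prime power. Dupr\'e la Tour and Suzuki~\cite{DS26} extended this bound to every $n$, for goods and for chores, and asked whether a linear bound holds. No lower bound above $n-1$ is known, and for goods the upper and lower bounds differ already for three agents.

\subsection{Our Contributions}

We obtain bounds of the optimal order for monotone chores in a wide range of parameters.

\begin{tcolorbox}[colback=black!7, frame empty]
{\bf Result 1.~}
Every instance with monotone chores has an envy-free allocation with total subsidy
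\[
O\Bigl(\min\bigl\{\,n+m/n^{0.475},\ \ n\log(2+r)\,\bigr\}\Bigr),
\]
where $r$ is the distance from $n$ to the largest prime not exceeding $n$. For monotone goods, the same bound holds for the sum of the absolute values of the payments.
\end{tcolorbox}

Thus the worst-case subsidy for monotone chores is $\Theta(n)$ for \emph{every} number of agents when $m\le n^{1.475}$, and for every number of items when $r$ is bounded. The bound is never worse than $O(n\log n)$. It is $O(n\log\log n)$ for all $n$ and $m$ if prime gaps are polylogarithmic, as Cram\'er conjectured.

The proofs in~\cite{DF25,DS26} round a fractional division at random. The rounding errors accumulate to about $\sqrt n$ per agent, which is where the exponent $3/2$ comes from. We do not round at random. The analysis has three components.
\begin{itemize}
\item[(1)] We show that an envy-free \emph{partial} allocation can be completed cheaply if it has a few \emph{roots}: agents such that every bundle is nearly as good, for some root, as that root's own bundle. With $L$ roots and $k$ unallocated items, completion costs $O(n)+n\ln L+k$.
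\item[(2)] We give each fractional bundle a \emph{menu} of integral roundings with bounded charges. An envy-free fractional division then yields an \emph{exactly} envy-free partial allocation with bounded payments.
\item[(3)] We find such a division with few roots. A prime number $p$ of the bundles is treated symmetrically, by a Borsuk--Ulam argument. If $p<n$, the other bundles are controlled by a KKM-type boundary condition. If $p>n$, we add dummy agents.
\end{itemize}

Our second result is an exact bound, proved by a combinatorial argument.

\begin{tcolorbox}[colback=black!7, frame empty]
{\bf Result 2.~}
For three agents with monotone goods, there is an envy-free allocation with subsidy at most $1$ per agent and at most $2$ in total. It can be computed with $O(m^2)$ value queries.
\end{tcolorbox}

This matches the lower bound $n-1$ and improves the total of $5/2$ from~\cite{KMS25}.

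These results fall short of settling the linear conjecture in full. For chores, our bound is superlinear when $r$ and $m/n^{1.475}$ are both unbounded. For goods with $n\ge4$, we bound transfers and not subsidies. Result~1 is also purely existential.

\subsection{Additional Related Work}

We mention only the closest work; see~\cite{LLSW24} for a survey.
\medskip

\noindent\textbf{Restricted Valuations.}
A total subsidy of $n-1$ suffices for goods with marginals in $\{0,1\}$~\cite{BKNS22}, and unit subsidies suffice for chores with marginals in $\{0,-1\}$~\cite{SS26}. It also suffices for monotone valuations on graphical instances~\cite{LSSX25}. Envy-freeness up to one good and envy-freeability can be incompatible for three submodular agents~\cite{PV26}, so the allocation in Result~2 cannot in general be required to have the former property. Transfers between agents are studied in~\cite{NSV21}.
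\medskip

\noindent\textbf{Topological Methods.}
Our space of labeled cuts is the one used for necklace splitting~\cite{Alon87}. Its application to subsidies, with few intervals per bundle, is due to~\cite{DF25}, building on~\cite{JPZ21}. We limit the number of intervals with the constraint method of Blagojevi\'c, Frick and Ziegler~\cite{BFZ14}. Equalizing demands by an equivariant map appears in~\cite{AK21}. Empty bundles supply the KKM boundary condition, as they do in~\cite{DS26}.
\medskip

\noindent\textbf{Combinatorial Methods.}
Moving agents along a path in an envy graph goes back to Lipton et al.~\cite{LMMS04}, and was combined with subsidies in~\cite{BKNS22}. Our champions are a cardinal version of the most envious agents of~\cite{CKMS21}.

\section{Preliminaries}

An instance consists of agents $N=[n]$, a set $M$ of $m$ items, and valuations $v_i:2^M\to\R$ with $v_i(\varnothing)=0$. We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$. The instance has \emph{monotone goods} if every marginal $v_i(S+e)-v_i(S)$ lies in $[0,1]$, and \emph{monotone chores} if every marginal lies in $[-1,0]$. Every instance in this paper is of one of these two kinds. We assume $n\ge3$ and $m\ge1$.

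Since bundles will change hands, we keep them in $n$ labeled \emph{slots}.

\begin{definition}[Outcome]
An \emph{outcome} gives each slot $a$ a bundle $B_a$, a payment $s_a\in\R$ and a \emph{holder} $i(a)\in N$. The bundles are disjoint and the holders are distinct. The utility of agent $i=i(a)$ is $u_i=v_i(B_a)+s_a$. The outcome is \emph{complete} if the bundles cover $M$. It is \emph{envy-free} if for all slots $a,b$,
\[
\gap(a,b):=u_{i(a)}-v_{i(a)}(B_b)-s_b\ \ge\ 0 .
\]
\end{definition}

The \emph{total transfer} is $\sum_a|s_a|$. If all payments are nonnegative, we call it the \emph{total subsidy}. Subtracting the average payment from every slot preserves envy-freeness, makes the payments sum to zero, and at most doubles the total transfer.

Linear lower bounds already hold for identical additive valuations with unit items. With one good, or with $n-1$ chores, the total subsidy is at least $n-1$. With $\lfloor n/2\rfloor$ goods, the total transfer is at least $\lfloor n/2\rfloor$.

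\section{Reduction to Rooted Outcomes}
\label{sec:rooted}

In this section we show that it suffices to find an incomplete outcome of the following kind.

\begin{definition}[Rooted Outcome]
An envy-free outcome is \emph{$(L,\gamma)$-rooted} if there is a set $R$ of at most $L$ slots, called \emph{roots}, such that for every slot $b$ some $a\in R$ has $\gap(a,b)\le\gamma$.
\end{definition}

In an envy-free outcome, call the arc $a\to b$ \emph{tight} if $\gap(a,b)=0$. A slot is \emph{reachable} from another if a path of tight arcs, possibly of length zero, leads to it. We use two operations.
\medskip

\noindent\textbf{Operation 1 (Raise).}
Let $R$ be a nonempty set of slots, and let $U$ be the set of slots not reachable from $R$. While $U\neq\varnothing$, add
\[
\delta=\min\{\gap(a,b):a\notin U,\ b\in U\}
\]
to every payment in $U$, and recompute $U$.

\begin{lemma}\label{lem:raise}
Raise preserves envy-freeness and ends with every slot reachable from $R$. Moreover, with gaps and reachability taken before the operation:
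\begin{itemize}
\item[(a)] If $a$ is reachable from $R$, then $s_a$ is unchanged, and every $s_b$ rises by at most $\gap(a,b)$.
\item[(b)] If $c$ is reachable from $b$, then $s_c$ rises by no more than $s_b$.
\end{itemize}
\end{lemma}
\begin{proof}
One iteration lowers the gaps entering $U$ by $\delta$, raises the gaps leaving $U$ by $\delta$, and changes no other gap. Hence envy-freeness is preserved and $U$ shrinks strictly. In~(a), slot $a$ is never in $U$, and $\gap(a,b)$ falls by exactly the increase of $s_b$. For~(b) it suffices to consider a tight arc $b\to c$. This arc stays tight while both of its ends are in $U$, so $c$ leaves $U$ no later than $b$.
\end{proof}

For a slot $z$ and an unallocated item $g$, define
\[
t(z,g)=\min_{i\in N}\{u_i-v_i(B_z+g)\}.
\]
This is the largest payment at which nobody strictly prefers $B_z+g$ to her current slot. An agent attaining the minimum is a \emph{champion} of $(z,g)$.

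\begin{observation}\label{obs:champion}
For chores, $s_z\le t(z,g)\le s_z+1$. For goods, $s_z-1\le t(z,g)\le s_z$. In both cases, if a champion of $(z,g)$ holds slot $b$, then $\gap(b,z)\le1$.
\end{observation}
\begin{proof}
Envy-freeness gives $\min_i\{u_i-v_i(B_z)\}=s_z$, and the bounds on $t(z,g)$ follow. If $j$ is the champion, then
\[
\gap(b,z)=\bigl(t(z,g)-s_z\bigr)+\bigl(v_j(B_z+g)-v_j(B_z)\bigr).
\]
Each term is at most $1$, and one of them is nonpositive.
\end{proof}

\noindent\textbf{Operation 2 (Insert).}
Suppose that $z=a_0\to a_1\to\dots\to a_\ell$ is a simple tight path and that the holder of $a_\ell$ is a champion of $(z,g)$. Add $g$ to $B_z$ and set $s_z=t(z,g)$. Move the champion to $z$, and move the former holder of $a_k$ to $a_{k+1}$ for each $k<\ell$.

\begin{lemma}\label{lem:insert}
Insert preserves every utility and envy-freeness. If $z\in R$ and every slot is reachable from $R$ before the operation, then the same holds afterwards.
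\end{lemma}
\begin{proof}
Each moving agent obtains exactly her former utility. Only slot $z$ changes its contents, and nobody envies it, by the definition of $t(z,g)$.

An agent who was indifferent between her own slot and a slot other than $z$ remains so. In particular $z\to a_\ell\to\dots\to a_1$ is now a tight path. Thus the slots $a_0,\dots,a_\ell$ are reachable from $z$, and together they are held by the same agents as before.

Now consider an old tight path from $R$ to some other slot. If it avoids $a_0,\dots,a_\ell$, it is still tight. Otherwise, let $a_k$ be the last of these slots on it. The former holder of $a_k$ now sits in a slot reachable from $z$, and the rest of the path continues from that slot.
\end{proof}

\begin{lemma}[Completion]\label{lem:completion}
Suppose there is an $(L,\gamma)$-rooted outcome with payments in $[0,c]$ and $k$ unallocated items. Then there is a complete envy-free outcome with total transfer at most
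\[
(c+\gamma)\,n+n\ln L+k .
\]
For chores, all of its payments are nonnegative.
\end{lemma}
\begin{proof}
Apply Raise to the set $R$ of roots. By Lemma~\ref{lem:raise}(a), the payments now lie in $[0,c+\gamma]$. From here on we maintain that every slot is reachable from $R$.

For $z\in R$, let $U_z$ be the set of slots not reachable from $R-z$. Every slot in $U_z$ is reachable from $z$ and from no other root, so the sets $U_z$ are disjoint. While some item $g$ is unallocated, choose $z\in R$ with $|U_z|\le n/|R|$, and let $b$ be the slot of a champion of $(z,g)$.
\begin{itemize}
\item If $b$ is reachable from $z$, apply Insert. This allocates $g$ and changes a single payment by at most $1$. For chores, that payment does not decrease.
\item Otherwise $b$ is reachable from $R-z$, so $|R|\ge2$. Delete $z$ from $R$ and apply Raise. Only payments in $U_z$ change. By Observation~\ref{obs:champion} and Lemma~\ref{lem:raise}(a), $s_z$ rises by at most $1$. By Lemma~\ref{lem:raise}(b), so does every other payment in $U_z$.
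\end{itemize}
The first case occurs $k$ times. The second occurs at most once for each value of $|R|$, so it adds at most $\sum_{j=2}^{L}n/j\le n\ln L$ in total.
\end{proof}

\section{Allocations with Linear Subsidy Guarantee}
\label{sec:linear}

In this section we construct a rooted outcome. Fix an odd prime $p$, and put
\[
r=\max\{n-p,0\},\qquad d=\max\{p-n,0\},\qquad n'=p+r=n+d .
\]
We add $d$ \emph{dummy} agents who value every bundle at $0$, and we work with $n'$ slots. There are $p$ \emph{main} slots, indexed by $\Z_p$, and $r$ \emph{extra} slots. We also fix a set $H$ of $r+1$ original agents. Let $\sigma=+1$ for goods and $\sigma=-1$ for chores.

\subsection{The Parameterized Division}

A \emph{fractional bundle} is a vector $x\in[0,1]^M$. A set $S$ is a \emph{rounding} of $x$ if
\[
\{e:x_e=1\}\subseteq S\subseteq\{e:x_e>0\}.
\]
We view $x$ as a menu in which each set $S$ is available for the charge
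\[
\ch(S,x)=\sum_{e\in S}(1-x_e)\quad\text{for goods},\qquad
\ch(S,x)=\sum_{e\notin S}x_e\quad\text{for chores}.
\]
The value of this menu to agent $i$ is
\[
\vhat_i(x)=\max_{S\subseteq M}\{v_i(S)-\ch(S,x)\}.
\]

\begin{observation}\label{obs:menu}
The function $\vhat_i$ is continuous, $\vhat_i(0)=0$, and $\sigma\vhat_i(x)\ge0$ for all $x$. The maximum is attained by a rounding of $x$. The charge of any rounding lies between $0$ and the number of fractional coordinates of $x$.
\end{observation}
\begin{proof}
For goods, deleting from $S$ an item with $x_e=0$ saves a charge of $1$ and loses at most $1$ in value. Adding an item with $x_e=1$ is free and loses nothing. For chores, adding an item with $x_e=1$ saves a charge of $1$ and loses at most $1$. Deleting an item with $x_e=0$ is free and loses nothing. So some rounding attains the maximum. The other claims are immediate from the definitions.
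\end{proof}

Identify the items with the unit intervals $(0,1),\dots,(m-1,m)$. Let $K=4p-3$ and
\[
Y=\Bigl\{y\in\R^r_{\ge0}:\sum_j y_j\le m\Bigr\}.
\]
Let $E$ be the $K$-fold join of the discrete set $\Z_p$. A point $\omega\in E$ consists of nonnegative weights $\lambda_1,\dots,\lambda_K$ with sum $1$, together with a label in $\Z_p$ for each positive weight. The group $\Z_p$ acts freely on $E$ by shifting the labels, and $E$ is $(K-2)$-connected~\cite{Mat03}.

A \emph{configuration} $(y,\omega)\in Y\times E$ cuts $[0,m]$ into $r+K$ consecutive \emph{pieces}. The first $r$ pieces have lengths $y_1,\dots,y_r$ and go to the extra slots, one each. The remaining pieces have lengths $\lambda_k\,(m-\sum_jy_j)$ and go to the main slots named by their labels.

The \emph{core} of a piece $[\alpha,\alpha']$ is $[\alpha+1,\alpha']$, which is empty if $\alpha'<\alpha+1$. For each slot $a$ we define:
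\begin{itemize}
\item the fractional bundle $x^a$, where $x^a_e$ is the length of the part of item $e$ covered by the cores of $a$'s pieces;
\item the total length $\ell_a$ of $a$'s pieces;
\item the total length $\rho_a$ of $a$'s pieces other than the three longest.
\end{itemize}
All three are continuous on $Y\times E$, because a piece whose length tends to zero contributes nothing in the limit. Different cores are at distance at least $1$, so no item overlaps two cores in positive length. In particular, the vectors $x^a$ have disjoint supports.

Agent $i$ \emph{demands} slot $a$ if $\vhat_i(x^a)=\max_b\vhat_i(x^b)$.

\subsection{Fixing the Configuration}

We use the following standard fact from equivariant degree theory; see~\cite[Section~II.4]{tD87}.

\begin{theorem}\label{thm:degree}
Let $p$ be an odd prime and let $\Z_p$ act orthogonally on a Euclidean space. Every equivariant map from the unit sphere to itself that is the identity on the (possibly empty) set of fixed points has degree congruent to $1$ modulo $p$.
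\end{theorem}

Let $W=\{w\in\R^{\Z_p}:\sum_a w_a=0\}$, with $\Z_p$ shifting the coordinates, and let $V=W^4$. Then $\dim V=K-1$. Since $p$ is prime and $V$ has no nonzero fixed vector, the action on the unit sphere $S(V)$ is free. The group acts trivially on $Y$ and on $\R^r$. Fix an interior point $y^\circ$ of $Y$. (If $r=0$, then $Y$ is a point and $\partial Y$ is empty.)

\begin{lemma}\label{lem:zero}
Let $F=(f,g):Y\times E\to\R^r\times V$ be continuous and equivariant. Suppose that for every $y\in\partial Y$ there is a linear functional on $\R^r$ that is positive on $y-y^\circ$ and on $f(y,\omega)$ for all $\omega\in E$. Then $F$ has a zero.
\end{lemma}
\begin{proof}
Suppose that $F$ has no zero. The sphere $S(V)$ is a free $\Z_p$-complex of dimension $K-2$, and $E$ is $(K-2)$-connected. Hence there is an equivariant map $\varphi:S(V)\to E$. It extends to a continuous map $\bar\varphi$ on the unit ball $B(V)$, though this extension need not be equivariant.

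Define $\Psi$ on the boundary of the convex body $Y\times B(V)$ as follows. For $w\in S(V)$, let
\[
\Psi(y,w)=F(y,\varphi(w))\qquad (y\in Y),
\]
\[
\Psi(y,tw)=\bigl((1-t)(y-y^\circ)+t\,f(y,\varphi(w)),\ \ t\,g(y,\varphi(w))\bigr)\qquad (y\in\partial Y,\ 0\le t\le1).
\]
The two formulas agree when $t=1$, and $\Psi$ is equivariant. It never vanishes: on the first part by assumption, and on the second part because of the functional. On the fixed set $\partial Y\times\{0\}$ it equals $(y-y^\circ,0)$. Identify the boundary with a sphere by radial projection from $(y^\circ,0)$. Theorem~\ref{thm:degree} then shows that $\Psi/\|\Psi\|$ has nonzero degree.

On the other hand, $\bar\Psi(y,w)=F(y,\bar\varphi(w))$ is defined and nonzero on the whole body, so it has degree zero on the boundary. It equals $\Psi$ on $Y\times S(V)$. At each point of $\partial Y\times B(V)$, one functional is positive on the first components of both $\Psi$ and $\bar\Psi$. Hence the straight-line homotopy between the two maps avoids zero on the boundary, a contradiction.
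\end{proof}

\begin{lemma}\label{lem:config}
There is a configuration with the following properties.
\begin{itemize}
\item[(a)] The $n'$ agents can be matched to distinct slots that they demand.
\item[(b)] Every main slot is demanded by some agent of $H$.
\item[(c)] Every main slot has length at most $m/p$.
\item[(d)] Every slot has at most three pieces of positive length.
\end{itemize}
\end{lemma}
\begin{proof}
For $\beta>0$, define the smoothed demands and the corresponding loads by
\[
D_{ia}=\frac{\exp(\beta\vhat_i(x^a)+\sigma\ell_a)}{\sum_b\exp(\beta\vhat_i(x^b)+\sigma\ell_b)},
\qquad
T_a=\sum_iD_{ia},\qquad T^H_a=\sum_{i\in H}D_{ia}.
\]
Note that $\sum_aT_a=n'$. Let $f$ have the coordinate $\sigma(T_a-1)$ for each extra slot $a$. Let $g$ consist of the orthogonal projections onto $W$ of the four vectors $(T_a)$, $(T^H_a)$, $(\ell_a)$ and $(\rho_a)$, restricted to the main slots. Then $F=(f,g)$ is continuous and equivariant.

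We check the boundary condition. Suppose that $\ell_a=0$. Then slot $a$ has exponent $0$ for every agent. By Observation~\ref{obs:menu}, every exponent multiplied by $\sigma$ is nonnegative, and it is strictly positive for any slot of positive length. Such a slot exists because $m\ge1$. Hence $\sigma(D_{ia}-1/n')<0$ for all $i$, and so
\[
\ell_a=0\quad\Longrightarrow\quad \sigma(T_a-1)<0 .
\]
If $y_j=0$, then minus the $j$-th coordinate is a functional as required in Lemma~\ref{lem:zero}. If $\sum_jy_j=m$, then all main slots have length zero, and
\[
\sum_jf_j=-\sum_{a\text{ main}}\sigma(T_a-1)>0 .
\]
So in this case the sum of the coordinates is a suitable functional.

By Lemma~\ref{lem:zero}, $F$ has a zero. There, the extra slots have load $1$ and the main slots have equal loads, so $D$ is doubly stochastic. The agents of $H$ have total demand $r+1$, of which at most $r$ lies on extra slots. Since $T^H_a$ is the same for all main slots, it is at least $1/p$ for each of them. The main slots also have equal lengths, which gives~(c). Finally, $K<4p$, so some main slot has at most three pieces and hence $\rho_a=0$. Since $\rho_a$ is the same for all main slots, it vanishes on all of them. This gives~(d), as each extra slot has a single piece.

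Now let $\beta\to\infty$, and pass to a subsequence along which the configuration and the matrix $D$ converge. The conditions $\ell_a\le m/p$, $\rho_a=0$ and $T^H_a\ge1/p$ on main slots hold in the limit. By continuity of $\vhat_i$, the limit matrix has $D_{ia}=0$ whenever $i$ does not demand $a$. This proves~(b). The limit matrix is doubly stochastic, so its support contains a perfect matching, which proves~(a).
\end{proof}

\subsection{Identifying the Allocation}

\begin{lemma}\label{lem:rooted}
The original instance has a $(2r+1,12)$-rooted outcome with payments in $[0,6]$ and at most $12p+3r+d\,(3+m/p)$ unallocated items.
\end{lemma}
\begin{proof}
Take the configuration and the matching from Lemma~\ref{lem:config}. Each core overlaps at most two items fractionally, so each $x^a$ has at most six fractional coordinates. Let $B_a$ be a rounding of $x^a$ that attains $\vhat_{i(a)}(x^a)$ for the agent $i(a)$ matched to $a$, and set
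\[
s_a=6-\ch(B_a,x^a)\in[0,6].
\]
The bundles are disjoint because the vectors $x^a$ have disjoint supports. For $i=i(a)$ and any slot $b$,
\[
u_i=6+\vhat_i(x^a)\ \ge\ 6+\vhat_i(x^b)\ \ge\ v_i(B_b)+s_b .
\]
So the outcome is envy-free.

Let the roots be the extra slots and the slots held by $H$. There are at most $2r+1$ of them. Any other slot $b$ is a main slot, and so it is demanded by some $j\in H$. Let $S$ be a rounding of $x^b$ that attains $\vhat_j(x^b)$. The sets $S$ and $B_b$ differ in at most six items, so
\[
u_j=6+\vhat_j(x^b)\le6+v_j(S)\le12+v_j(B_b)+s_b .
\]
Thus the gap from $j$'s slot to $b$ is at most $12$.

The core of a piece of length $\ell$ contains at least $\ell-3$ whole items, and these are allocated. Summing over the pieces, at most $3(K+r)\le12p+3r$ items are unallocated.

It remains to discard the dummy agents together with their slots. If there are any, then $r=0$. In that case every slot is a main slot, and the only root is held by an original agent. The core of a piece of length $\ell$ overlaps at most $\ell+1$ items, so each discarded bundle has at most $m/p+3$ items. The remaining outcome is still envy-free and rooted.
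\end{proof}

\subsection{The Total Subsidy}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime. Every instance with monotone chores has a complete envy-free outcome with nonnegative payments and total subsidy at most
\[
\begin{cases}
30n+n\ln\bigl(2(n-p)+1\bigr) & \text{if } p\le n,\\[2pt]
30n+(p-n)\,(15+m/p) & \text{if } p\ge n.
\end{cases}
\]
Every instance with monotone goods has a complete envy-free outcome whose total transfer satisfies the same bound.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:completion} to the outcome of Lemma~\ref{lem:rooted}, with $c+\gamma=18$. If $p\le n$, then $L=2(n-p)+1$ and $k\le12p+3r\le12n$. If $p\ge n$, then $L=1$ and $k\le12n+d\,(15+m/p)$.
\end{proof}

\begin{corollary}
For every $n$, a total subsidy of $O(n+m/n^{0.475})$ suffices for monotone chores, and a total transfer of the same order suffices for monotone goods.
\end{corollary}
\begin{proof}
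Baker, Harman and Pintz~\cite{BHP01} proved that $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. Hence there is an odd prime $p\ge n$ with $p-n=O(n^{0.525})$. Use this prime in Theorem~\ref{thm:main}.
\end{proof}

Together with the case $p\le n$ of Theorem~\ref{thm:main}, this proves Result~1.

\section{Tight Subsidy Guarantee for Three Agents}
\label{sec:three}

In this section $n=3$ and the items are monotone goods. A \emph{partition} $P$ places disjoint bundles $P_a$ in the three slots, and may leave items unallocated. We write $P+(g,a)$ for the partition obtained by adding the unallocated item $g$ to slot $a$.

\subsection{Stability of Payments}

Let $\mathcal E(P)$ be the set of payment vectors $s\in\R^3$ that give an envy-free outcome under some assignment of holders. We recall some standard facts about assignment markets~\cite{HS19,DS26}. The set $\mathcal E(P)$ is nonempty, and it is the set of minimizers of
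\[
\Phi_P(s)=\sum_i\max_a\{v_i(P_a)+s_a\}-\sum_as_a .
\]
Every $s\in\mathcal E(P)$ makes every welfare-maximizing assignment envy-free, and no other assignment. Fix such an assignment, and give the arc $a\to b$ the weight $v_{i(a)}(P_b)-v_{i(a)}(P_a)$. Then
\[
h_P(a,b):=\min\{s_a-s_b:s\in\mathcal E(P)\}
\]
equals the largest weight of a path from $a$ to $b$. Clearly $h_P(a,b)+h_P(b,a)\le0$.

Call $P$ \emph{feasible} if $\mathcal E(P)$ meets $[0,1]^3$. Equivalently, $h_P(a,b)\le1$ for all $a,b$. Call slot $b$ \emph{top} if $h_P(a,b)\le0$ for all $a$.

For a feasible $P$, the \emph{canonical payments}
\[
s_b=1-\max_ah_P(a,b)
\]
lie in $\mathcal E(P)\cap[0,1]^3$, and they equal $1$ exactly on the top slots. Under these payments every slot $b$ is reachable from a top slot, since a heaviest path ending at $b$ starts at a top slot and is tight. From now on, tight arcs and champions refer to the canonical payments.

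The next lemma is a version of the lattice property of assignment markets~\cite{DG85}.

\begin{lemma}[Stability]\label{lem:stable}
Let $P'=P+(g,c)$. For every $s\in\mathcal E(P)$ there is $s'\in\mathcal E(P')$, and for every $s'\in\mathcal E(P')$ there is $s\in\mathcal E(P)$, such that $s'_c=s_c$ and $s_a\le s'_a\le s_a+1$ for all $a$. Consequently, for all $a,b\neq c$:
\begin{align}
h_P(a,c)&\le h_{P'}(a,c)\le h_P(a,c)+1,\label{eq:in}\\
h_P(c,b)-1&\le h_{P'}(c,b)\le h_P(c,b),\label{eq:out}\\
h_P(a,b)-1&\le h_{P'}(a,b)\le h_P(a,b)+1.\label{eq:other}
\end{align}
\end{lemma}
\begin{proof}
The definitions of $\mathcal E$ and $\Phi$ make sense for any matrix of agent--slot values. Let $w\le w'$ be two such matrices that differ only in column $c$. Let $t\in\mathcal E(w)$ and $t'\in\mathcal E(w')$ satisfy $t_c=t'_c$. We claim that the coordinatewise minimum and maximum satisfy
\begin{equation}\label{eq:lattice}
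t\wedge t'\in\mathcal E(w)\qquad\text{and}\qquad t\vee t'\in\mathcal E(w').
\end{equation}
Let $U$ and $U'$ be the best utilities of some agent under $(w,t)$ and $(w',t')$. Her best utility under $(w,t\wedge t')$ is at most $\min\{U,U'\}$. Under $(w',t\vee t')$ it is at most $\max\{U,U'\}$. The total of the two payment vectors is unchanged, so
\[
\Phi_w(t\wedge t')+\Phi_{w'}(t\vee t')\le\Phi_w(t)+\Phi_{w'}(t').
\]
Since $t$ and $t'$ are minimizers, \eqref{eq:lattice} follows.

Now let $w$ and $w'$ be the matrices of $P$ and $P'$, and let $\chi$ be the vector with $\chi_c=0$ and all other entries $1$. Note that each set $\mathcal E$ is invariant under adding a constant to all payments.

Given $s\in\mathcal E(w)$, take any $t'\in\mathcal E(w')$ with $t'_c=s_c$. Let $w^+$ be $w$ with column $c$ increased by $1$. Then $w\le w'\le w^+$ and $s+\chi\in\mathcal E(w^+)$. Applying~\eqref{eq:lattice} twice shows that $s'=(s\vee t')\wedge(s+\chi)$ lies in $\mathcal E(w')$, and it has the required form.

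Conversely, given $s'\in\mathcal E(w')$, take $t\in\mathcal E(w)$ with $t_c=s'_c$. Let $w^-$ be $w'$ with column $c$ decreased by $1$. Then $w^-\le w\le w'$ and $s'-\chi\in\mathcal E(w^-)$. In the same way, $s=(t\wedge s')\vee(s'-\chi)$ lies in $\mathcal E(w)$.

The three inequalities now follow from the definition of $h$.
\end{proof}

\begin{lemma}\label{lem:blocked}
Let $P$ be feasible, let $g$ be unallocated, and suppose that $P+(g,c)$ is infeasible for every top slot $c$. Then exactly two slots are top. Moreover, for each top slot $c$, no champion of $(c,g)$ holds a slot reachable from $c$.
\end{lemma}
\begin{proof}
If such a champion existed, Insert would give an envy-free outcome for $P+(g,c)$. The only changed payment would be $t(c,g)$, which lies in $[0,1]$ by Observation~\ref{obs:champion}. This proves the second claim. It also rules out a single top slot, because every slot would be reachable from it. If all three slots are top, then the all-ones vector is in $\mathcal E(P)$. Lemma~\ref{lem:stable} then gives payments in $[1,2]^3$ for $P+(g,c)$, so that partition is feasible.
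\end{proof}

\subsection{Allocating the Last Good}

\begin{theorem}\label{thm:three}
Every instance with three agents and monotone goods has a complete envy-free outcome with all payments in $[0,1]$ and total subsidy at most $2$.
\end{theorem}
\begin{proof}
It suffices to find a complete feasible partition, because we can then subtract the smallest payment from all three. We use induction on $m$, the case $m=0$ being trivial.

Suppose that no complete partition is feasible. Call $(P,g)$ a \emph{state} if $P$ is feasible and $g$ is its only unallocated item. States exist by induction. By Lemma~\ref{lem:blocked}, every state has exactly one slot that is not top. Choose a state in which this slot $z$ contains as few items as possible, and let $a,b$ be the two top slots.

An empty slot is always top, since its holder avoids envy only if its payment is the largest. So we can pick $e\in P_z$. Let $P'$ be $P$ with $e$ removed. The canonical payments of $P$ are $1$ on $a$ and $b$, so Lemma~\ref{lem:stable} shows that $P'$ is feasible.
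\medskip

\noindent\textbf{Step 1: neither $P'+(g,a)$ nor $P'+(g,b)$ is feasible.}
Let $A=P+(g,a)$. It is complete, and hence infeasible. Since $a$ and $b$ are top in $P$, inequalities~\eqref{eq:in}--\eqref{eq:other} give $h_A\le1$ on every ordered pair except possibly $(b,z)$. Therefore $h_A(b,z)>1$.

Let $Q=P'+(g,a)$, so that $A=Q+(e,z)$. By~\eqref{eq:in}, $h_Q(b,z)>0$, and so $z$ is not top in $Q$. If $Q$ were feasible, then $(Q,e)$ would be a state with fewer items in its non-top slot. So $Q$ is infeasible. The same argument applies with $a$ and $b$ exchanged.
\medskip

\noindent\textbf{Step 2: slot $z$ is not top in $P'$.}
Exchanging $a$ and $b$ if necessary, assume that $h_{P'}(b,a)\le0$. We locate the pair that makes $Q$ infeasible.
\begin{itemize}
\item By~\eqref{eq:in}, $h_Q(b,a)\le1$.
\item By~\eqref{eq:out} and the feasibility of $P'$, both $h_Q(a,b)$ and $h_Q(a,z)$ are at most $1$.
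\item We have $h_Q(z,b)\le-h_Q(b,z)<0$.
\item Some $s\in\mathcal E(A)$ has $s_b-s_a=h_A(b,a)\le1$, and it must satisfy $s_b-s_z>1$. Hence $h_A(z,a)<0$. Applying~\eqref{eq:out} to $A=Q+(e,z)$ gives $h_Q(z,a)<1$.
\end{itemize}
So $h_Q(b,z)>1$. By~\eqref{eq:other}, $h_{P'}(b,z)>0$.
\medskip

\noindent\textbf{Step 3: placing $g$ and $e$.}
By Steps~1 and~2, Lemma~\ref{lem:blocked} applies to $P'$ and $g$. So $a$ and $b$ are both top in $P'$, and the canonical payments of $P'$ satisfy $s_a=s_b=1>s_z$. Some top slot has a tight arc to $z$. Renaming $a$ and $b$ again if necessary, let this arc be $b\to z$. By Lemma~\ref{lem:blocked}, the holder of $a$ is a champion of $(b,g)$. Now consider a champion $j$ of $(a,e)$.

Suppose that $j$ holds $a$. Then Insert shows that $P'+(e,a)$ is feasible, with the same holders. The arc $b\to z$ still has weight $s_b-s_z>0$, so $z$ is not top. This gives a state with fewer items in its non-top slot, a contradiction.

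Otherwise $j$ holds $b$ or $z$. Add $g$ to slot $b$ with payment $t(b,g)$, and add $e$ to slot $a$ with payment $t(a,e)$. Move the holder of $a$ to $b$, and move $j$ to $a$. If $j$ held $z$, also move the former holder of $b$ to $z$. Every agent keeps her utility, and nobody strictly prefers any slot to her own. All payments lie in $[0,1]$ by Observation~\ref{obs:champion}. This is a complete feasible partition, a contradiction.
\end{proof}

The proof is constructive. From any state, it examines a constant number of partitions. It either finds a complete feasible one or finds a state with a smaller non-top slot. Adding the goods one at a time therefore takes $O(m^2)$ value queries, which proves Result~2.

\section{Conclusion}

We have shown that a linear total subsidy eliminates envy for monotone chores for every number of agents when $m\le n^{1.475}$, and for every number of items when $n$ is at most a constant above a prime. We have also determined the exact subsidy for three agents with monotone goods.

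The main remaining question is whether a linear bound holds with no restriction. For chores, Lemma~\ref{lem:completion} reduces it to finding an $(O(1),O(1))$-rooted outcome with bounded payments and $O(n)$ unallocated items. For goods, one must in addition avoid charging the slot that absorbs the leftover items. It is also open whether one dollar each suffices for four agents, and whether the outcomes of Theorem~\ref{thm:main} can be computed efficiently.

\end{document}
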